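\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kT}{k_\text{B}T}

\begin{document}

\title{Mutual friction from spin pumping in a turbulent atomic Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin turbulence increases the damping of shape oscillations in an atomic Bose-Einstein condensate, an effect so far described by a fitted eddy viscosity.
We derive an excess damping microscopically for a highly oblate condensate.
Thermal atoms crossing the condensate are deflected by the exchange field of its spin texture, which produces a drag even when the thermal cloud is in equilibrium.
Within collisionless Hartree-Fock theory, we obtain an explicit positive lower bound on the damping rate for textures of any amplitude.
It involves the texture only through its gradient energy and correlation range.
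We solve the scattering problem exactly for weak textures and for strong textures with many spin components, and in both cases the bound is attained to leading logarithmic order.
Unlike a viscous rate, this rate is equal for the two in-plane quadrupole modes and does not fall with the radius of the cloud.
Its order of magnitude matches the excess observed in sodium.
\end{abstract}

\maketitle

Small-scale disorder in a fluid can damp a large-scale flow in two ways.
It can carry momentum from one part of the fluid to another, acting as an eddy viscosity~\cite{pope}.
It can also hand momentum to a second fluid, as vortices do in the mutual friction of superfluid helium~\cite{hall}.
The first force responds to gradients of the velocity and the second to the velocity itself, so they scale differently with the size and shape of the flow.

This distinction has become testable in spin-1 Bose-Einstein condensates (BECs), where a radio-frequency (RF) drive sustains a random spin texture~\cite{hong,jung,lee26}.
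Lee \textit{et al.}~\cite{lee} found that a quadrupole mode of such a BEC decays faster than Landau damping~\cite{fsw} predicts.
They expressed the excess as a viscosity $\nu_\text{T}=0.05(2)\,h/m$ and suggested two origins: energy transfer to the turbulent fluctuations, and a nonequilibrium redistribution of the thermal atoms.
To our knowledge, the excess has not been calculated from any mechanism.
Thermal friction on vortices in scalar BECs is well studied~\cite{fs,moon,mehdi}, and it has been included phenomenologically in the oscillations of vortex lattices~\cite{sedrakian}.
Nikuni and Williams anticipated a similar friction on spin textures~\cite{nikuni}, and Armaitis \textit{et al.} derived magnetization relaxation in the hydrodynamic regime~\cite{armaitis}.
Closest in method is the theory of spin pumping in metals, which obtains magnetic dissipation from derivatives of a scattering matrix~\cite{tbb,btb}.
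We borrow that idea.

In this Letter, we show that a third mechanism necessarily damps the modes of an oblate BEC with a random texture, and we calculate its rate.
The texture moves with the condensate and drags against the thermal cloud.
Unlike the electrons in a metallic lead, the thermal atoms return to the scatterer many times with their spins still coherent, and we retain this memory.
The main results are the bound in Eq.~(\ref{bound}) and the rate in Eq.~(\ref{main}).

We consider a BEC with $D$ spin components, chemical potential $\mu$, and trap frequencies $\omega_{x,y}\ll\omega_z$.
Its normalized spinor $\zeta$ depends on the in-plane position $\bm r$.
Thermal atoms with energies well above $\mu$ obey the Hartree-Fock Hamiltonian
\begin{equation}
\hat h=\frac{p^2+p_z^2}{2m}+V+gn\,[1+P(\bm r)],\qquad P=\zeta\zeta^\dagger,
\label{h}
\end{equation}
where $V$ is the trap potential, $n$ the condensate density, and $g=4\pi\hbar^2a/m$ for scattering length $a$.
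The exchange term $gnP$ is of order $\mu$, although the spin-dependent interaction is weak.
We take the texture to be locally homogeneous and isotropic, and statistically independent in regions more than a distance $\ell$ apart.
Its gradient energy per atom is
\begin{equation}
K=\frac{\hbar^2}{4m}\,\overline{\tr(\bm\nabla P)^2},
\label{K}
\end{equation}
where the bar is the average over textures.

We first fix the reference rate.
Without a texture, a mode of frequency $\omega_\nu$ is Landau damped at the rate $A\widetilde T\omega_\nu$, where $\widetilde T=\kT\sqrt{n_0a^3}/\mu$ and $n_0$ is the peak density~\cite{fsw}.
Reference~\cite{lee} takes $A(D)=DA(1)$.
However, a uniform spinor has one density branch and $D-1$ identical magnon branches, and Eq.~(\ref{h}) couples them to the mode with different strengths, $2g$ and $g$.
A density oscillation does not mix the branches, so their rates add and
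\begin{equation}
A(D)=A(1)+(D-1)[A(2)-A(1)].
\label{base}
\end{equation}
The measured values $A(1)=2.1(1)$ and $A(2)=3.8(2)$ give $A(3)=5.5(4)$.
The turbulent slope $8.1(4)$ then exceeds the reference by $\Delta A=2.6(6)$, rather than $1.8(5)$, if the errors are independent.

A thermal atom with axial energy $E_z=mv_z^2/2\gg\mu$ crosses the condensate once every $\tau=\pi/\omega_z$.
If the condensate is thin compared with $\ell$, each crossing multiplies the spin state of the atom by
\begin{equation}
U(\bm r)=e^{-i\Phi P(\bm r)},\qquad \Phi=\frac{gn_2}{\hbar v_z},
\label{U}
\end{equation}
where $n_2$ is the column density.
An atom with in-plane velocity $\bm v=\bm p/m$ accumulates $W_N=U_N\cdots U_1$ in $N$ crossings, with $U_j=U(\bm r+j\bm v\tau)$.
When the condensate flows with velocity $\bm u$, the cloud exerts on it a force $-\gamma\bm u$ per unit area, and the Kubo formula gives~\cite{SM}
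\begin{align}
\gamma&=\hbar^2\!\int\!\frac{d^2p\,dE_z}{(2\pi\hbar)^3}\,[-f'(E_\perp+E_z)]\,M,\label{gamma}\\
M&=\frac1N\,\overline{\tr(\partial_xW_N^\dagger\,\partial_xW_N)},\qquad N\gg1.\label{M}
\end{align}
Here $f(E)=(e^{E/\kT}-1)^{-1}$ and $E_\perp=p^2/2m$.

The quantity $M$ is nonnegative, but in general it depends on correlations of every order in the texture.
These drop out for atoms that travel farther than $\ell$ between crossings, that is, for $E_\perp>E_\ell\equiv m\ell^2/2\tau^2$.
For such atoms
\begin{equation}
M=\frac{8mK}{\hbar^2}\sin^2\frac\Phi2
\label{fast}
\end{equation}
exactly, whatever the amplitude of the texture~\cite{SM}.
Since slower atoms can only add to $\gamma$, we obtain
\begin{equation}
\begin{gathered}
\gamma=\frac{m^2\kT}{\pi^2\hbar^3}\,KL,\\
L\ge L_0=\int_0^\infty\!\frac{dE_z}{\kT}\,f(E_z+E_\ell)\,(1-\cos\Phi),
\end{gathered}
\label{bound}
\end{equation}
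where the first line defines $L$.
No departure of the cloud from equilibrium is needed.

Let $\Phi_T$ be the phase at $E_z=\kT$.
For $\Phi_T\gg1$ the cosine averages out, the interaction strength disappears from $\gamma$, and $L_0=-\ln(1-e^{-E_\ell/\kT})$.
If also $\kT\gg E_\ell$, then
\begin{equation}
L=\ln\frac{\kT}{E_\ell}+c,
\label{log}
\end{equation}
where $c\ge0$ is the contribution of the slow atoms and is independent of temperature.
The bound is therefore sharp to leading order whenever $c$ is finite.
We show that it is finite in two cases, by finding $M$ in closed form at all velocities~\cite{SM}.
One is a weak texture with any $D$.
The other is a fully random Gaussian texture with $D\to\infty$, for which the multiple scattering can be summed to all orders.
The logarithmic lower bound also survives when the thickness of the condensate is comparable to $\ell$.

The drag damps a mode with velocity profile $\bm u(\bm r)$ at the amplitude rate $\Gamma_d=\int\gamma u^2/(2m\int n_2u^2)$.
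For a Thomas-Fermi condensate and either in-plane quadrupole mode, this becomes
\begin{equation}
\Gamma_d=\frac{105}{16}\sqrt{\frac2\pi}\;\omega_z\widetilde T\,\frac{\langle KL\rangle}{\mu},
\label{main}
\end{equation}
where $\langle\cdots\rangle$ is an average over the condensate, defined in Ref.~\cite{SM}.
The prefactor equals $5.24$.
Compared with Landau damping, the rate carries the small factor $K/\mu$ and the large factor $\omega_z/\omega_\nu$, so a weak turbulence can dominate the damping in a flat enough trap.

Equation~(\ref{main}) cannot be represented by an eddy viscosity of the fluid.
At fixed $\mu$, $\omega_z$, $T$, and texture, it is independent of the in-plane radius $R$, whereas a viscous rate falls as $R^{-2}$.
It is also equal for the low-frequency (X) and high-frequency (Y) quadrupole modes, whereas the viscous model of Ref.~\cite{lee} gives the ratio $0.28$.
Either comparison would separate the two contributions.
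The existing X-mode excess, $-0.01\pm0.19$~Hz against about $0.2$~Hz for the Y mode~\cite{lee}, is too uncertain to do so.

In the sodium experiment $\omega_z/\omega_\nu\approx29$, so Eq.~(\ref{main}) adds about $150\langle KL\rangle/\mu$ to the slope $A$.
The whole excess $\Delta A=2.6(6)$ corresponds to $\langle KL\rangle=0.5(1)\,\varepsilon_s$, where $\varepsilon_s\approx\mu/28$ is the spin interaction energy~\cite{hong}.
The texture varies over a spin healing length~\cite{jung}, so $K\sim\varepsilon_s$ and $L\sim0.5$ is required.
The fast atoms alone give $L\approx0.1$~\cite{SM}, and the slower atoms add to this.
The drag thus has the observed sign and order of magnitude, without any fitted coupling.

Finally, we state the limits of the calculation.
The results for $M$ are exact, while the reduction to Eq.~(\ref{gamma}) is asymptotic, with small parameters listed in Ref.~\cite{SM}.
The experiment lies at the edge of that regime, so our comparison does not show that drag accounts for all of the excess.
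We have not calculated the direct transfer of energy to the turbulence, which may be comparable there.
For strong textures at $D=3$ we have established the lower bound, but not that $c$ is finite.

In summary, a random spin texture couples an oblate condensate to its thermal cloud by a mutual friction.
This gives an explicit excess damping of collective modes, set by the temperature, the axial frequency, and the gradient energy of the texture.
Measuring that energy together with both quadrupole damping rates would test the result and isolate the part of the damping that is viscous.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{secnumdepth}{3}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thesubsubsection}{\arabic{subsubsection}}

\begin{center}
\large\bfseries Supplemental Material for\\
Mutual friction from spin pumping in a turbulent atomic Bose-Einstein condensate
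\end{center}

\subsection{Methods}

\subsubsection{Model}

For a spin-independent contact interaction, a condensate $\psi$ acts on a thermal atom through the direct potential $g\psi^\dagger\psi$ and the exchange potential $g\psi\psi^\dagger$.
This gives Eq.~(\ref{h}).
The spin-dependent interaction drives the texture, but in sodium it changes these potentials by only a few percent, and we omit it from $\hat h$.
We also omit the condensate density fluctuations, which are small for $K\ll\mu$.
As in the theory of Landau damping, the gas is dilute enough to neglect collisions and the mean field of the thermal atoms.

The Zeeman and RF terms are spatially uniform and act identically on condensed and thermal atoms.
A time-dependent, uniform unitary rotation of the spin removes them from $\hat h$.
It leaves $K$ and the spin-symmetric thermal distribution unchanged.
The texture statistics are an input, and no closure for the turbulent dynamics is used.

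\subsubsection{Regime of validity}

Let $R_z$ be the axial Thomas-Fermi radius, so that $E_\ell=\mu(\ell/\pi R_z)^2$.
We assume the following.

(i) \textit{Fast axial motion.} The frequency $\omega_z$ is much larger than $\omega_\nu$, $K/\hbar$, and the rate at which the texture evolves, and $\tau\sqrt{\kT/m}\ll R$.
The texture is then frozen and the flow uniform over several crossings.
The recoil $\hbar/\ell$ displaces the next crossing by much less than $\ell$, so the in-plane path is straight.

(ii) \textit{Thin condensate.} We take $\mu\ll E_\ell\lesssim\kT$, $\hbar\omega_z\ll E_\ell$, and $\Phi_T\gtrsim1$.
Equation~(\ref{U}) is the eikonal transmission matrix with its spin-independent phase removed.
It fails for $E_z\lesssim\mu$, where pairing terms and the slowing of the atom matter.
It also fails for $E_z\lesssim E_\perp(R_z/\ell)^2$, where the crossing is oblique.
These atoms carry a fraction $O(\mu/E_\ell)$ of the integral $L_0$.
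The trap and chemical potentials shift the argument of $f$ by $O(\mu)$, an error of the same order.

(iii) \textit{Thermal cloud at rest.} Averaged over the axial motion, the mean field on a thermal atom is of order $\hbar\Phi/\tau\sim\mu\sqrt{\mu/E_z}$.
The mode therefore drives these atoms more weakly than the condensate by a factor $\sqrt{\mu/E_z}$, provided it is not resonant with their free in-plane motion.
This excludes the dipole modes.
It admits the quadrupole modes of Ref.~\cite{lee}, at $1.6\,\omega_x$ and $3.3\,\omega_x$, since the free resonances of the same parity lie near even multiples of $\omega_x$.
Each crossing changes $p^2$ by about $mK$, so the drag itself does not entrain the atoms if $(K/E_\ell)\omega_z\ll\omega_\nu$.

(iv) \textit{Weak damping.} We take $\Gamma_d\ll\omega_\nu$.

These conditions are compatible with a large enhancement.
For example, let $R_z/\ell\sim\delta$, $\hbar\omega_z/\mu\sim\delta^2$, $\mu/\kT\sim\delta^3$, and $\omega_\nu/\omega_z\sim\delta^7$, with $\delta\to0$ and $n_0a^3$ sufficiently small.
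A strong texture then has $K/\mu\sim\delta^6$ and $\Phi_T\sim\delta^{-1/2}$.
All four conditions hold, and $\Gamma_d/(\omega_\nu\widetilde T)$ grows at least as $\delta^{-1}\ln(1/\delta)$.

\subsection{Friction coefficient}

Consider an area $\mathcal A$ in which the texture is displaced along $x$ by $X=X_0\cos\Omega t$.
The perturbation is $-FX$, with $F=-\partial\hat h/\partial X$.
Let $E_a$ be the eigenvalues of $\hat h$.
For small $\Omega$, the golden rule for independent bosons gives the absorbed power
\begin{equation}
\frac\pi2\hbar\Omega^2X_0^2\sum_{a,b}[-f'(E_a)]\,|F_{ab}|^2\,\delta(E_a-E_b).
\label{golden}
\end{equation}
This equals $\gamma\mathcal A\,\Omega^2X_0^2/2$ by the definition of $\gamma$.
The propagator $\mathcal W=e^{-i\hat ht/\hbar}$ satisfies $\mathcal W^\dagger\partial_X\mathcal W=(i/\hbar)\int_0^tF(t')\,dt'$, and $|\int_0^te^{i\omega t'}dt'|^2/2t\to\pi\delta(\omega)$.
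Hence
\begin{equation}
\gamma\mathcal A=\frac{\hbar^2}{2t}\operatorname{Tr}\!\left[-f'(\hat h)\,\partial_X\mathcal W^\dagger\,\partial_X\mathcal W\right].
\label{kubo}
\end{equation}
Here $t$ is long compared with the correlation time of $F$ and short compared with the in-plane period.

We set $t=N\tau$ and evaluate the orbital trace semiclassically.
In-plane states have density $\mathcal A\,d^2p/(2\pi\hbar)^2$, and axial states have density $dE_z/\hbar\omega_z=\tau\,dE_z/\pi\hbar$.
Along each orbit, the only factor of $\mathcal W$ that depends on $X$ is $W_N$.
Equation~(\ref{kubo}) then becomes Eq.~(\ref{gamma}).
By isotropy, the mean force is antiparallel to the velocity of the texture.

In an oscillating BEC the texture has a mean velocity $\bm u$ in addition to its own turbulent motion.
By Galilean invariance, its statistics in the local rest frame do not depend on $\bm u$ at leading order in the coupling to the cloud.
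In that frame they are isotropic, so the turbulent motion produces no mean force.
A dependence on the strain adds forces with further gradients of $\bm u$, which are not part of the drag.
The mean force is therefore $-\gamma\bm u$.

Every term in the golden-rule sum is nonnegative, because $f$ is decreasing.
Atoms for which our approximations fail thus cannot lower the absorption below that of the atoms we retain.

\subsection{Fast atoms and the lower bound}

\subsubsection{Thin condensate}

Write $\partial=\partial_x$, $Q=1-P$, and $w=e^{-i\Phi}$, so that $U=Q+wP$.
With $a_j=U_j^\dagger\partial U_j$ and $W_0=1$,
\begin{equation}
W_N^\dagger\partial W_N=\sum_{j=1}^NW_{j-1}^\dagger a_jW_{j-1}.
\label{sum}
\end{equation}
Its squared norm is
\begin{equation}
\tr(\partial W_N^\dagger\partial W_N)=\sum_j\tr(a_j^\dagger a_j)
+2\operatorname{Re}\sum_{j<l}\tr\!\left(W_{j-1}^\dagger a_j^\dagger W_{j-1}W_{l-1}^\dagger a_lW_{l-1}\right).
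\label{cross}
\end{equation}
Suppose $v\tau>\ell$.
The $l$th crossing is then more than $\ell$ away from every earlier crossing, so $a_l$ is independent of all other factors in a cross term.
Rotating the texture by $\pi$ about that point preserves its statistics and reverses $a_l$, so $\overline{a_l}=0$.
All cross terms vanish on average.

For the diagonal terms, $\tr(a^\dagger a)=|w-1|^2\tr(\partial P)^2$.
Isotropy and Eq.~(\ref{K}) give $\overline{\tr(\partial P)^2}=2mK/\hbar^2$.
This proves Eq.~(\ref{fast}) for every $N$ and $D$.
We insert it in Eq.~(\ref{gamma}), use $d^2p=2\pi m\,dE_\perp$, and discard the nonnegative contribution of $E_\perp<E_\ell$.
Integrating over $E_\perp$ gives Eq.~(\ref{bound}).

For $\Phi_T\to\infty$, the phase winds rapidly with $E_z$, and $M$ can be replaced by its average over $\Phi$.
Denote this average by $M_\text{av}$, and let $\chi$ be $\hbar^2M_\text{av}/4mK$ averaged over the direction of $\bm v$.
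For a given texture, $\chi$ depends only on $E_\perp/E_\ell$, and it equals one for $E_\perp>E_\ell$.
The integral over $E_z$ gives
\begin{equation}
L=\int_0^\infty\frac{dE_\perp}{\kT}\,f(E_\perp)\,\chi(E_\perp/E_\ell).
\label{Lchi}
\end{equation}
Splitting this at $E_\ell$ and letting $\kT/E_\ell\to\infty$ gives Eq.~(\ref{log}), with $c=\int_0^1\chi(y)\,dy/y$.

\subsubsection{Thickness comparable to the correlation range}

An atom now enters and leaves the condensate at points with different projectors, $P_1$ and $P_2$.
For $\Phi\gg1+vR_z/v_z\ell$ its spin follows the texture adiabatically.
Then $U=\mathcal T(Q_1+wP_1)$, where the parallel transport $\mathcal T$ is unitary, is independent of $\Phi$, and obeys $\mathcal TP_1\mathcal T^\dagger=P_2$~\cite{kato}.

Let $Z=\mathcal T^\dagger(\partial P_2)\mathcal T$.
Differentiating the last relation gives $[\mathcal T^\dagger\partial\mathcal T,P_1]=Z-\partial P_1$.
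The off-diagonal blocks of $\mathcal T^\dagger\partial U$ are therefore
\begin{equation}
Q_1(wZ-\partial P_1)P_1\qquad\text{and}\qquad P_1(w\,\partial P_1-Z)Q_1.
\end{equation}
Both $Z$ and $\partial P_1$ are purely off-diagonal with respect to $P_1$.
Averaged over $\Phi$, the squared norms of the two blocks sum to $\tr(\partial P_1)^2+\tr(\partial P_2)^2$.
The diagonal blocks add a nonnegative amount.

To remove the cross terms, we assume here that the texture statistics are invariant under spin rotations, as the measurements of Ref.~\cite{hong} indicate.
Then $\overline{U^\dagger\partial U}$ is a multiple of the identity by Schur's lemma.
It is traceless because $\det U=w$ does not depend on the texture, so it vanishes.
Hence $M_\text{av}\ge4mK/\hbar^2$ whenever the flight outside the condensate is longer than $\ell$.
Keeping the atoms with both $E_z$ and $E_\perp$ well above $E_c=\max(\mu,E_\ell)$ gives $L\ge\ln(\kT/E_c)$ to leading logarithmic order.

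\subsection{Exactly solvable textures}

\subsubsection{Weak textures}

Let $P$ deviate slightly from a constant projector.
To second order in the deviation, we may replace $W_{j-1}$ in Eq.~(\ref{sum}) by $(Q+wP)^{j-1}$ evaluated with the constant projector.
This multiplies the two off-diagonal blocks of $a_j$ by $w^{\pm(j-1)}$.
With $Y(\bm r)=\overline{\tr[\partial P(0)\,\partial P(\bm r)]}$, we find
\begin{equation}
M=4\sin^2\frac\Phi2\sum_{s=-\infty}^{\infty}\cos(s\Phi)\,Y(s\bm v\tau),
\qquad M_\text{av}=2[Y(0)-Y(\bm v\tau)].
\end{equation}
We insert this in Eq.~(\ref{Lchi}), expand $f=\sum_{j\ge1}e^{-jE/\kT}$, and do the Gaussian integrals over $\bm p$:
\begin{equation}
L=\sum_{j=1}^\infty\frac1j\left\langle1-\exp\!\left(-\frac{k^2\tau^2\kT}{2mj}\right)\right\rangle_{\!K}
\;\longrightarrow\;\left\langle\ln\frac{k^2\tau^2\kT}{2m}\right\rangle_{\!K}+2\gamma_\text{E}.
\end{equation}
Here $\langle\cdots\rangle_K$ averages over the wave number $k$, weighted by the spectrum of the gradient energy, and $\gamma_\text{E}$ is Euler's constant.
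The arrow denotes $\kT\gg E_\ell$.
This is Eq.~(\ref{log}) with an explicit, finite $c$.

\subsubsection{Strong textures with many components}

Let $\zeta=\psi/|\psi|$, where the $D$ components of $\psi$ are independent complex Gaussian fields with correlation function
\begin{equation}
C(\bm r)=\int d^2k\,S(k)\,e^{i\bm k\cdot\bm r},\qquad C(0)=1.
\end{equation}
We take $C$ smooth and zero beyond $\ell$, and $S$ strictly positive.
The trace in Eq.~(\ref{M}) is a polynomial in the overlaps $\zeta^\dagger(\bm r)\zeta(\bm r')$ and their derivatives.
As $D\to\infty$ at fixed $N$, the overlaps tend to $C(\bm r'-\bm r)$ by the law of large numbers.
We may therefore represent $\zeta(\bm r)$ by the function $e^{i\bm k\cdot\bm r}$ in the space $L^2(S\,d^2k)$, which has the same overlaps.
In this limit $K=(\hbar^2/2m)\int k^2S\,d^2k$.

Put $\eta=w-1$ and expand the product $W_N=\prod_j(1+\eta\zeta_j\zeta_j^\dagger)$.
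Summing over the intermediate crossings gives a geometric series:
\begin{equation}
W_N=1+\sum_{1\le l\le j\le N}t_{j-l}\,\zeta_j\zeta_l^\dagger,\qquad
t(\theta)\equiv\sum_{s\ge0}t_se^{is\theta}=\frac{\eta}{1-\eta G(\theta)},\qquad
G(\theta)=\sum_{s\ge1}C(s\bm v\tau)\,e^{is\theta}.
\end{equation}
Define real functions $\rho$ and $\Delta$ by $\rho+i\Delta=1+2G$.
By Poisson summation, $\rho/2\pi$ is the probability density of $\theta=\bm k\cdot\bm v\tau$ modulo $2\pi$ under $S$, so $\rho>0$.
Since $1/\eta=-\frac12+\frac i2\cot\frac\Phi2$,
\begin{equation}
\frac1{t}=-\frac12\left[\rho+i\left(\Delta-\cot\frac\Phi2\right)\right].
\label{t}
\end{equation}
The real part is negative on the unit circle of $e^{i\theta}$, and hence throughout the disk.
Thus $t$ has no poles in the closed disk, and $t_s$ decays exponentially.

The integral kernel of $W_N-1$ is then
\begin{equation}
e^{i(\bm k-\bm k')\cdot\bm r}\left[t(\theta)\sum_{l=1}^Ne^{il(\theta-\theta')}+O(1)\right],
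\end{equation}
where $\theta'=\bm k'\cdot\bm v\tau$ and the remainder is bounded by $\sum_ss|t_s|$.
The derivative $\partial$ multiplies the kernel by $i(k_x-k_x')$.
Moreover, $N^{-1}|\sum_le^{il(\theta-\theta')}|^2$ tends to $2\pi$ times the periodic delta function.
Let $\sigma^2(\theta)$ be the variance of $k_x$ under $S$ at given $\theta$.
We obtain
\begin{equation}
M=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,2\rho^2\sigma^2|t|^2
=8\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{\rho^2\sigma^2}{\rho^2+(\Delta-\cot\frac\Phi2)^2}.
\label{largeD}
\end{equation}
This holds for all $\bm v\ne0$ and all $\Phi$.
For $v\tau>\ell$ we have $\rho=1$, $\Delta=0$, and $\sigma^2=mK/\hbar^2$, which reproduces Eq.~(\ref{fast}).

For uniformly distributed $\Phi$, the variable $\cot(\Phi/2)$ has a unit Lorentzian distribution.
The average over $\Phi$ is thus a convolution of two Lorentzians:
\begin{equation}
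M_\text{av}=8\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{\rho(1+\rho)\,\sigma^2}{(1+\rho)^2+\Delta^2}
\le8\int d^2k\,\frac{k^2S(k)}{1+\rho(\bm k\cdot\bm v\tau)}.
\end{equation}
Let $k_\parallel$ and $k_\perp$ be the components along and across $\bm v$, and let $S_1(k_\parallel)=\int S\,dk_\perp$.
One term of the Poisson sum gives $\rho\ge2\pi S_1/v\tau$.
Using $1+\rho\ge2\sqrt\rho$ and the Cauchy-Schwarz inequality in $k_\perp$,
\begin{equation}
M_\text{av}\le4\sqrt{\frac{v\tau}{2\pi}}\int dk_\parallel\left(\int dk_\perp\,k^4S\right)^{1/2}.
\end{equation}
The integral is finite because $S$ decreases faster than any power.
Hence $\chi(y)=O(y^{1/4})$ for small $y$, and $c$ is finite.

\subsection{Damping of collective oscillations}

The energy of a mode is twice its mean kinetic energy, $m\int n_2u^2\,d^2r$, with $u^2$ averaged over a period.
The axial flow adds a relative correction of order $(R_z/R)^2$.
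The drag removes the power $\int\gamma u^2\,d^2r$, so to first order the amplitude decays at the rate
\begin{equation}
\Gamma_d=\frac{\int\gamma u^2\,d^2r}{2m\int n_2u^2\,d^2r}.
\end{equation}

Let $q=x^2/R_x^2+y^2/R_y^2$, where $R_{x,y}$ are the in-plane Thomas-Fermi radii.
Then $n_2=n_2(0)(1-q)^{3/2}$, and we take the local statistics of the texture to depend on position through $q$ only.
A quadrupole mode has $\bm u\propto(b_xx,b_yy)$~\cite{stringari}.
On each ellipse of constant $q$, the mean of $u^2$ is proportional to $q(b_x^2R_x^2+b_y^2R_y^2)$, and the factor that identifies the mode cancels.
Define $\langle\cdots\rangle=2\int_0^1(\cdots)\,q\,dq$.
Since $\int_0^1q(1-q)^{3/2}dq=4/35$,
\begin{equation}
\Gamma_d=\frac{35}{16}\frac{\langle\gamma\rangle}{m\,n_2(0)}
=\frac{35}{16\pi^2}\,\frac{m\kT}{\hbar^2n_2(0)}\,\frac{\langle KL\rangle}{\hbar}.
\end{equation}
The relations $n_2(0)=4n_0R_z/3$, $\mu=gn_0$, and $R_z=\sqrt{2\mu/m}/\omega_z$ give
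\begin{equation}
\frac{m\kT}{\hbar^2n_2(0)}=3\pi\sqrt{2\pi}\;\widetilde T\,\frac{\hbar\omega_z}{\mu},
\end{equation}
and Eq.~(\ref{main}) follows.

\subsection{Estimate for the sodium experiment}

This section is an order-of-magnitude estimate, since the experiment satisfies condition (ii) only marginally.
We take $\mu/\hbar\omega_z\approx2$, $\kT/\hbar\omega_z\approx10$, and $\omega_z/\omega_\nu=730/25.3$ from Ref.~\cite{lee}, and $\mu/\varepsilon_s=27.6$ from Ref.~\cite{hong}.
The spin healing length is then $\xi_s=\hbar/\sqrt{2m\varepsilon_s}\approx1.3R_z$.
The magnetization correlation function falls to half its peak at about $\xi_s$~\cite{jung}.
We accordingly adopt $K\approx\varepsilon_s$ and $\ell\approx3\xi_s$, which gives $E_\ell\approx1.6\mu\approx0.3\,\kT$.

The phase is
\begin{equation}
\Phi_T=\frac43\frac{\mu}{\hbar\omega_z}\sqrt{\frac{\mu}{\kT}}\,(1-q)^{3/2}\approx1.2\,(1-q)^{3/2},
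\end{equation}
so $\langle\Phi_T^2\rangle\approx0.14$.
We keep only $E_z>\mu$ in Eq.~(\ref{bound}) and expand the cosine, which gives
\begin{equation}
\langle L_0\rangle\approx\frac{\langle\Phi_T^2\rangle}{2}\int_{0.2}^\infty\frac{dy}{y\,(e^{y+0.3}-1)}\approx0.1.
\end{equation}
These atoms add about $0.6$ to the slope $A$, compared with the measured excess $2.6(6)$.
The atoms left out of the estimate have the largest phases and occupation numbers.
Their contribution is nonnegative, but evaluating it for this experiment requires going beyond conditions (ii) and (iii).

\begin{thebibliography}{99}

\bibitem{pope}
S. B. Pope, \textit{Turbulent Flows} (Cambridge University Press, Cambridge, 2000).

\bibitem{hall}
H. E. Hall and W. F. Vinen, The rotation of liquid helium II. II. The theory of mutual friction in uniformly rotating helium II, Proc. R. Soc. Lond. A {\bf 238}, 215 (1956).

\bibitem{hong}
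D. Hong, J. Lee, J. Kim, J. H. Jung, K. Lee, S. Kang, and Y. Shin, Spin-driven stationary turbulence in spinor Bose-Einstein condensates, Phys. Rev. A {\bf 108}, 013318 (2023).

\bibitem{jung}
J. H. Jung, J. Lee, J. Kim, and Y. Shin, Random spin textures in turbulent spinor Bose-Einstein condensates, Phys. Rev. A {\bf 108}, 043309 (2023).

\bibitem{lee26}
J. Lee, J. Kim, D. Lee, and Y. Shin, Energy spectra and cascade in the spin turbulence of a driven spinor Bose-Einstein condensate, arXiv:2606.00766.

\bibitem{lee}
J. Lee, J. Kim, J. Jung, and Y. Shin, Enhancement of damping in a turbulent atomic Bose-Einstein condensate, Phys. Rev. Lett. {\bf 136}, 253402 (2026); arXiv:2502.07449.

\bibitem{fsw}
P. O. Fedichev, G. V. Shlyapnikov, and J. T. M. Walraven, Damping of low-energy excitations of a trapped Bose-Einstein condensate at finite temperatures, Phys. Rev. Lett. {\bf 80}, 2269 (1998).

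\bibitem{fs}
P. O. Fedichev and G. V. Shlyapnikov, Dissipative dynamics of a vortex state in a trapped Bose-condensed gas, Phys. Rev. A {\bf 60}, R1779 (1999).

\bibitem{moon}
G. Moon, W. J. Kwon, H. Lee, and Y. Shin, Thermal friction on quantum vortices in a Bose-Einstein condensate, Phys. Rev. A {\bf 92}, 051601(R) (2015).

\bibitem{mehdi}
Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, Mutual friction and diffusion of two-dimensional quantum vortices, arXiv:2205.04065.

\bibitem{sedrakian}
A. Sedrakian and I. Wasserman, Oscillations of Bose-Einstein condensates with vortex lattices. II. Finite temperatures, arXiv:cond-mat/0306245.

\bibitem{nikuni}
T. Nikuni and J. E. Williams, Kinetic theory of a spin-1/2 Bose-condensed gas, J. Low Temp. Phys. {\bf 133}, 323 (2003).

\bibitem{armaitis}
J. Armaitis, H. T. C. Stoof, and R. A. Duine, Magnetization relaxation and geometric forces in a Bose ferromagnet, Phys. Rev. Lett. {\bf 110}, 260404 (2013).

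\bibitem{tbb}
Y. Tserkovnyak, A. Brataas, and G. E. W. Bauer, Enhanced Gilbert damping in thin ferromagnetic films, Phys. Rev. Lett. {\bf 88}, 117601 (2002).

\bibitem{btb}
A. Brataas, Y. Tserkovnyak, and G. E. W. Bauer, Scattering theory of Gilbert damping, Phys. Rev. Lett. {\bf 101}, 037207 (2008).

\bibitem{SM}
The Supplemental Material gives the regime of validity (Sec.~A), the derivations (Secs.~B--E), and the estimate for sodium (Sec.~F).

\bibitem{kato}
T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys. Soc. Jpn. {\bf 5}, 435 (1950).

\bibitem{stringari}
S. Stringari, Collective excitations of a trapped Bose-condensed gas, Phys. Rev. Lett. {\bf 77}, 2360 (1996).

\end{thebibliography}
\end{document}
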